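\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumitem,url}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\GQuord}{GQuord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\At}{\mathrm{At}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
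\newcommand{\cZ}{\mathcal Z}
\newcommand{\M}{\mathbb M}

\title{Finite relatedness and finite generalized quasiorder dimension are $\Sigma^0_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} {\small A clone with constants has finite generalized
quasiorder dimension if membership in it can be tested on translations of
bounded arity. Every such clone is finitely related. We show that, on each
sufficiently large finite set, both properties are $\Sigma^0_2$-complete for
clones given by finitely many generators. Finite relatedness remains
$\Sigma^0_2$-complete for idempotent clones, which gives a negative answer to
McKenzie's question whether it is decidable for them. We also answer a question
of Moorhead and P\"oschel: on three elements there are continuum many clones of
infinite dimension which are determined by their generalized quasiorders.}

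\section*{Introduction}

A clone on a finite set can be presented from either side of the Galois
connection $\Pol-\Inv$, by operations which generate it or by relations which
determine it. It is \emph{finitely related} if finitely many relations suffice.
One of the basic problems of clone theory concerns the passage from the first
kind of presentation to the second:
\begin{itemize}
\item[] \emph{Which finitely generated clones are finitely related?}
\end{itemize}

In the congruence modular case there is a complete answer. Aichinger, Mayr and
McKenzie \cite{AMM} proved that finite algebras with a cube term are finitely
related, Barto \cite{Bar} proved the converse for congruence modular varieties,
and the existence of a cube term is decidable \cite{KZ}. In general, finite
relatedness is undecidable. Moore \cite{Moore} constructed from each Minsky
machine a finite algebra which is finitely related if and only if the machine
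halts. His algebras are not idempotent, and their size grows with the machine.

For clones with constants there is a stronger and more tangible finiteness
property. Extending \cite{JPR}, Moorhead and P\"oschel \cite{MP} study the
clones $F$ for which there is a number $d$ such that an operation belongs to $F$
as soon as all its $d$-ary translations do. They show that these are the
polymorphism clones of $d$-dimensional generalized quasiorders, and they call
the least such $d$ the \emph{$\GQuord$-dimension} of $F$.

Moore's theorem leaves room for positive answers to the following questions:
\begin{itemize}
\item[] \emph{Is there an effective criterion which certifies finite relatedness
whenever it holds, as cube terms do in the modular case?}
\item[] \emph{Does the problem become decidable for idempotent algebras, or on a
fixed base set, or if one asks for finite $\GQuord$-dimension instead?}
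\end{itemize}
The idempotent case was posed by McKenzie \cite[Problem~4]{McK}. We show that
all the answers are negative, and we determine the exact degree of
unsolvability. On every sufficiently large finite set, finite relatedness and
finite $\GQuord$-dimension are $\Sigma^0_2$-complete properties of finitely
generated clones with constants (Theorem~\ref{thm:main}). The same holds for
finite relatedness of idempotent clones (Theorem~\ref{thm:idem}). Thus these
problems remain undecidable with an oracle for the halting problem, and neither
their positive nor their negative instances can be enumerated.

The idea can be seen in a simple example. Take a digraph with a source and a
target, and suppose that there is no path from the one to the other. This is
witnessed by a two-colouring of the vertices. If the colouring is given, it can
be checked edge by edge. If it is hidden, no test of bounded size suffices,
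because the paths can be long. Restricting the digraphs by a universal sentence,
one can arrange that the paths from source to target are the accepting
computations of a Turing machine. A bounded test then exists precisely when
there are only finitely many such computations.

We encode these structures as functions and let one generator of the clone hide
the colouring. The difficulty is that a clone also contains the codes of
structures which violate the sentence, and many functions which are not codes
at all. These could create long obstructions of their own. Our generator
therefore \emph{discloses} the colouring as soon as anything is wrong: a single
faulty input tuple allows one to read off all but boundedly many colours.
Membership of such functions can again be tested locally, and only the intended
obstructions remain.

Several ingredients are classical. A linear order with a partial successor
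relation was used by Tait \cite{Tait} to obtain arbitrarily large minimal
obstructions. Functions which degenerate when two variables are identified go
back to Janov and Mu\v cnik \cite{JM}. Computations have also been encoded in
polymorphism minions, by other means and for other problems, by Larrauri
\cite{Lar}. The proof of Theorem~\ref{thm:main} does not use Moore's
construction.

The paper is arranged as follows.

\emph{Section~\ref{sec:prelim}} fixes the notation, and
\emph{Section~\ref{sec:minions}} provides two tools for proving finite
dimension.

In \emph{Section~\ref{sec:clones}} we construct a sequence of clones $F_p$ on one
finite set. \emph{Section~\ref{sec:main}} determines when $F_p$ is finitely
related and ends with the Main Theorem~\ref{thm:main}.

In \emph{Section~\ref{sec:idem}} we reduce finite relatedness of arbitrary clones
to that of idempotent clones.

\emph{Section~\ref{sec:chains}} answers the question from
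\cite[Section~10(I)]{MP} whether a clone determined by its generalized
quasiorders must have finite dimension. Some open problems are collected in
\emph{Section~\ref{sec:end}}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
All base sets are finite, and $[n]:=\{1,\dots,n\}$. The $d$-ary part of a clone
$F\le\Op(A)$ is denoted by $F^{(d)}$.

Let $f:A^n\to Y$. An $r$-ary \emph{minor} of $f$ is a function
$f(x_{\tau(1)},\dots,x_{\tau(n)})$ with $\tau:[n]\to[r]$. For $D\subseteq[n]$ and
$a\in A^n$, let $f_{D,a}$ be the function of the variables $x_i$ ($i\in D$)
obtained by fixing $x_i=a_i$ for all $i\notin D$. We call it a
\emph{translation} of $f$ with $|D|$ variables (in \cite{MP} these are the basic
translations).
\end{notation}

\begin{definition}\label{def:dim}
By a \emph{minion} we always mean a set $\cK$ of functions $A^n\to Y$ ($n\ge0$)
which is closed under minors \emph{and translations}. A function is
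\emph{$d$-locally in $\cK$} if all its translations with at most $d$ variables
belong to $\cK$. We call $\cK$ \emph{finite-dimensional} if, for some $d$, it
contains every function which is $d$-locally in $\cK$.

A clone with constants is a minion if we admit its constants as nullary
functions. The least such $d\ge1$ is then its \emph{$\GQuord$-dimension}
\cite[Definition~8.1]{MP}.
\end{definition}

If $F$ has dimension at most $d$, then $F^{(d)}$, regarded as a relation, is a
generalized quasiorder and $F=\Pol F^{(d)}$ \cite[Proposition~7.2]{MP}. In
particular, $F$ is finitely related. For finite relatedness we use the following
well-known criterion (cf.\ \cite{RS,DJPS}).

\begin{lemma}\label{lem:minors}
A clone $F$ is finitely related if and only if there is an $r$ such that $F$
contains every operation all of whose $r$-ary minors belong to $F$.
\end{lemma}

\begin{proof}
If $F=\Pol Q$ with $Q$ finite, take $r\ge|\varrho|$ for all $\varrho\in Q$.
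Conversely, an operation preserving the relation $F^{(r)}$ has all its $r$-ary
minors in $F$, as one sees by applying it to the projections. So the condition
gives $F=\Pol F^{(r)}$.
\end{proof}

\begin{remark}\label{rem:upper}
Membership of an operation in a finitely generated clone is decidable. By
\ref{def:dim} and \ref{lem:minors}, finite dimension and finite relatedness
therefore have the form $\exists\forall$ with a decidable matrix, i.e., they
belong to $\Sigma^0_2$.

For hardness we use the following fact \cite[Chapter~IV]{Soare}. If $W_p$ is the
domain of the $p$-th partial computable function, then
$\{p\ge3\mid W_p\text{ is finite}\}$ is $\Sigma^0_2$-complete under many-one
reductions.
\end{remark}

\section{Finite-dimensional minions}\label{sec:minions}

Fix an element $o\in A$ and let $\bo=(o,\dots,o)$. The \emph{support} of
$a\in A^n$ is $\supp a:=\{i\mid a_i\ne o\}$. For $D\subseteq[n]$, the tuple $a|D$
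is obtained from $a$ by replacing all entries outside $D$ by $o$.

\begin{definition}
A function $f:A^n\to Y$ is \emph{$s$-stable} if for each $a\in A^n$ there is a
set $W\subseteq[n]$ with $|W|\le s$ such that $f(a|D)=f(a)$ for all
$D\supseteq W$. We call $W$ a \emph{witness set} for $f$ at $a$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $\cK$ be a minion of $s$-stable functions and let $f$ be $(2s+1)$-locally in
$\cK$. If $h\in\cK$ agrees with $f$ on all tuples whose support has at most $2s$
elements, then $f=h$.
\end{lemma}

\begin{proof}
Otherwise choose $a$ of minimal support with $f(a)\ne h(a)$, and
$D\subseteq\supp a$ with $|D|=2s+1$. Both $f_{D,a}$ and $h_{D,a}$ belong to
$\cK$. Some $i\in D$ lies outside their two witness sets at $(a_j)_{j\in D}$.
Replacing $a_i$ by $o$ changes neither $f(a)$ nor $h(a)$, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:union}
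Let $Y_1,\dots,Y_m$ be pairwise disjoint proper subsets of $A$. Let $\cK_j$ be a
finite-dimensional minion of functions into $Y_j$ which contains all constants
from $Y_j$. If a clone $F$ consists of the projections, the constants and the
members of $\cK_1,\dots,\cK_m$, then $F$ has finite dimension.
\end{lemma}

\begin{proof}
Take $d\ge2$ large enough for all $\cK_j$, and let $f$ be $d$-locally in $F$.

Suppose that some $f_{\{i\},a}$ is the identity. For $j\ne i$ the translation
$f_{\{i,j\},a}$ is then surjective, so it is the projection $x_i$. Hence
$f_{\{i\},a}$ remains the identity when $a_j$ is changed. Repeating this gives
$f=x_i$.

Otherwise every unary translation is constant or has all its values in a single
$Y_j$. Changing one argument at a time, we see that $f$ itself is constant or has
all its values in a single $Y_j$. In the latter case $f$ is $d$-locally in
$\cK_j$, and thus $f\in\cK_j$.
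\end{proof}

\section{Universal sentences and the clones $F_p$}\label{sec:clones}

We first encode computations in finite structures. Their signature consists of
finitely many binary symbols, among them $<,E,S,T,M$. We abbreviate $S(v,v)$,
$T(v,v)$, $M(v,v)$ by $S(v)$, $T(v)$, $M(v)$. Consider the following universal
conditions:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $<$ is a strict linear order, and at most one element satisfies $M$;
\item if $E(v,v')$, then $v<v'$ and no element lies strictly between them;
\item no element lies below an element satisfying $S$, or above an element
satisfying $T$.
\end{enumerate}
A finite model of (A1)--(A3) is \emph{complete} if it contains an $E$-path,
possibly of length $0$, from an element satisfying $S$ to an element satisfying
$T$. We may then identify its universe with $[n]$, so that $E$ is the successor
relation, $S$ holds only at $1$ and $T$ holds only at $n$.

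\begin{lemma}\label{lem:psi}
There is a quantifier-free formula $\psi(v_1,\dots,v_5)$ with equality, whose
universal closure implies {\rm(A1)--(A3)}, with the following property. For
$p\ge3$, call a complete model $[n]$ of $\forall v\,\psi$ a \emph{$p$-model} if
$n>p$ and $M(p)$ holds. Then the sizes of the $p$-models are bounded if and only
if $W_p$ is finite.
\end{lemma}

\begin{proof}
We use the tables from the proof of the Cook--Levin theorem
\cite[Section~7.4]{Sip}. Each row is a configuration, written between two end
markers, with the state in front of the scanned symbol.

Fix a nondeterministic Turing machine whose initial row has the initial state in
position $2$, a special symbol in some position $p\ge3$, and blanks in the other
inner positions. The machine locates the special symbol, guesses a number $x$,
runs the $p$-th program on $x$ and accepts if this run halts. The accepting state
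has no moves. Each $x\in W_p$ gives exactly one accepting computation, and there
are no others. So the lengths of the accepting computations are bounded if and
only if $W_p$ is finite. After slowing the machine down, an accepting computation
with $n$ configurations fits into an $n\times n$ table.

For each table symbol $b$ take a relation symbol $B_b(t,i)$, meaning that row $t$
has $b$ in position $i$. In addition to (A1)--(A3), let $\psi$ say that
\begin{itemize}
\item each pair $(t,i)$ carries exactly one symbol, which is the end marker if
$S(i)$ or $T(i)$;
\item if $S(t)$, then $(t,i)$ carries the initial state when $i$ is an
$E$-successor of an $S$-element, the special symbol when $M(i)$, and a blank when
$\neg M(i)$ and $i$ has at least two elements below it and one above it;
\item if $E(t,t')$, $E(i,i')$ and $E(i',i'')$, then the $2\times3$ window in these
rows and positions is legal;
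\item if $T(t)$, then row $t$ contains no state other than the accepting one.
\end{itemize}
These conditions are universal and use at most five variables. The $p$-models of
size $n$ describe exactly the accepting computations with $n$ configurations.
\end{proof}

From now on $\psi$ is fixed and $p\ge3$. With new unary symbols
$H,Y_1,\dots,Y_p$, let $\Theta_p(v_1,\dots,v_5)$ be the conjunction of $\psi$ and
the formulas
\begin{align}
&S(v_1)\to Y_1(v_1),\qquad
Y_j(v_1)\wedge E(v_1,v_2)\to Y_{j+1}(v_2)\quad(j<p),\tag{Y}\label{eq:Y}\\
&\begin{aligned}
&S(v_1)\to H(v_1),\qquad T(v_1)\to\neg H(v_1),\\
&H(v_1)\wedge E(v_1,v_2)\to H(v_2)\vee\bigl(Y_p(v_1)\wedge\neg M(v_1)\bigr).
\end{aligned}\tag{H}\label{eq:H}
\end{align}
Here $H$ is the colouring from the introduction. Each $Y_j$ will have at most one
element. The $Y_j$ count the first $p$ steps of a path, which lets $p$ enter
through the arity of the generators while the base set stays fixed.

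\begin{definition}[the base set]\label{def:A}
The elements of $I:=\{0,1,\dots,5\}$ are called \emph{roles}. The role $i\ge1$
stands for the variable $v_i$, and the role $0$ is used to ask for a colour. We
define the following sets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is the power set of $I$.
\item $U$ consists of an element $\infty$ and all families of pairwise disjoint
nonempty subsets of $I$ (\emph{blocks}), each block having a \emph{colour} from
$\{0,1,\star\}$. For such a family $u$, let $\dom u$ be the union of its blocks.
The product $uu'$ is the union of $u$ and $u'$ if both differ from $\infty$ and
$\dom u\cap\dom u'=\emptyset$; otherwise it is $\infty$. This makes $U$ a
commutative monoid, whose unit $1$ is the empty family. Forgetting the colours
gives a homomorphism $u\mapsto\bar u$ onto a monoid $\bar U$.
\item $G$ is the power set of the set $\At$ of all expressions $R(i,j)$, where $R$
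is a relation symbol of $\psi$ and $i,j\in[5]$.
\item $L:=\{\ok,\bad,0,1,\star\}$ and $Z:=\bar U\times G\times X\times L$.
\end{enumerate}
Let $N:=|X|+|U|+|G|+|L|+|Z|$. Let $A$ be any set with at least $N$ elements, and
regard $X,U,G,L,Z$ as disjoint subsets of $A$. The distinguished element $o$ is
$\emptyset\in X$.

We write $a\mapsto a^X,a^U,a^G,a^L$ for the retractions of $A$ onto $X,U,G,L$
which send all other elements to $\emptyset,1,\emptyset,\ok$, respectively.
\end{definition}

\begin{definition}[faults]\label{def:fault}
A triple $(y,u,g)\in X^p\times U\times G$ is \emph{faulty} if $u\ne\infty$ and
one of the following holds.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Some role $i\ge1$ lies in a block of colour $\star$.
\item Some role $i\ge1$ occurs in a member of $g$ or in some $y_j$, but
$i\notin\dom u$.
\item $[5]\subseteq\dom u$, and $\Theta_p$ is false under the following
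evaluation: $v_i=v_j$ means that $i$ and $j$ lie in the same block, $R(v_i,v_j)$
means $R(i,j)\in g$, $H(v_i)$ means that the block of $i$ has colour $1$, and
$Y_j(v_i)$ means $i\in y_j$.
\end{enumerate}
None of (F1)--(F3) refers to the role $0$. Put
\[
\mu(y,u,g):=\begin{cases}
\ok&\text{if the triple is not faulty},\\
\bad&\text{if it is faulty and }0\notin\dom u,\\
\text{the colour of the block of }0&\text{if it is faulty and }0\in\dom u.
\end{cases}
\]
For $(u,g,q,e)\in U\times G\times X\times L$, let $\langle u,g,q,e\rangle\in Z$
be $(\bar u,g,q,e)$ if $u\ne\infty$, and $(\infty,g,q,\ok)$ otherwise.
\end{definition}

\begin{definition}[the clone $F_p$]\label{def:F}
Let $F_p$ be generated by the constants, all binary operations on $A$ with values
in $L$, the operations $x^Uy^U$ and $x^G\cup y^G$, and the operations
\begin{align*}
\kappa_c(x)&:=\begin{cases}1&\text{if }x^X=\emptyset,\\
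\text{the single block $x^X$ with colour $c$}&\text{otherwise,}\end{cases}\\
\varepsilon_R(x,y)&:=\{R(i,j)\in\At\mid i\in x^X,\ j\in y^X\},\\
\pi(y_1,\dots,y_p,u,g)&:=\bigl\langle u^U,\ g^G,\ \textstyle\bigcup_j y_j^X,\
\mu((y_j^X)_j,u^U,g^G)\bigr\rangle,\\
\sigma_{v,t}(y_1,\dots,y_p,u,g,e)&:=\bigl\langle v\,u^U,\ g^G,\
t\cup\textstyle\bigcup_j y_j^X,\ e^L\bigr\rangle.
\end{align*}
Here $c\in\{0,1\}$, $R$ is a relation symbol of $\psi$, and $(v,t)\in U\times X$
is different from $(1,\emptyset)$. This finite set of generators is computable
from $p$.
\end{definition}

The operation $\pi$ hides the colours, except that it discloses one of them in
the presence of a fault. The operations $\sigma_{v,t}$ take care of translations
in which a role is occupied by a constant, by making their last component
arbitrary.

\begin{notation}
We consider the following sets of functions on powers of $A$.
\begin{itemize}
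\item $\cU$ consists of the products $v\prod_i\varphi_i(x_i)$, where $v\in U$ and
each $\varphi_i$ is a possibly empty product of copies of $\kappa_0$, $\kappa_1$
and $x\mapsto x^U$. Further, $\bar\cU:=\{\bar u\mid u\in\cU\}$.
\item $\cG$ consists of the finite unions of \emph{pieces}. A piece is a constant
from $G$, a function $x_i^G$, or a function $\varepsilon_R(\xi,\eta)$, where $\xi$
and $\eta$ are variables or constants.
\item $\cQ$ consists of the functions $t\cup\bigcup_{i\in P}x_i^X$ with $t\in X$
and $|P|\le p$.
\item $\cL$ consists of all functions with values in $L$.
\item $\cZ_0$ consists of the functions $\pi(y_1,\dots,y_p,u,g)$, where each $y_j$
is a variable or $o$, $u\in\cU$, $u(\bo)=1$ and $g\in\cG$.
\item $\cZ_1$ consists of the functions $\langle u,g,q,e\rangle$ with $u\in\cU$,
$g\in\cG$, $q\in\cQ$, $e\in\cL$ and $(u(\bo),q(\bo))\ne(1,\emptyset)$.
\end{itemize}
Put $\cZ:=\cZ_0\cup\cZ_1$. Clearly $\cU,\bar\cU,\cG,\cQ,\cL$ are minions.
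\end{notation}

\begin{lemma}\label{lem:list}
The clone $F_p$ consists of the projections, the constants and the members of
$\cU$, $\cG$, $\cL$ and $\cZ$. Moreover, $\cZ$ is a minion.
\end{lemma}

\begin{proof}
It is immediate that $\cU$, $\cG$ and $\cZ_0$ are contained in $F_p$. Binary
operations with values in $L$ provide the tests $x_i=a$, their conjunctions, and
definitions by cases. So $\cL\subseteq F_p$. A member of $\cZ_1$ is obtained from
$\sigma_{v,t}$ with $v=u(\bo)$ and $t=q(\bo)$.

Conversely, let $h$ be any of the listed functions. Then $h^X$ is a constant or
some $x_i^X$, and $h^U\in\cU$, $h^G\in\cG$. Hence a generator with values in $U$,
$G$ or $L$, applied to listed functions, gives a member of $\cU$, $\cG$ or $\cL$.
Applying $\sigma_{v,t}$ gives a member of $\cZ_1$. Applying $\pi$ gives a member
of $\cZ_1$ if $u^U(\bo)\ne1$ or some $y_j^X$ is a nonempty constant, and a member
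of $\cZ_0$ otherwise. Thus the list is closed under the generators.

We have also shown that $\cZ$ is the set of all functions obtained by applying
$\pi$ or some $\sigma_{v,t}$ to members of $F_p$. So it is a minion.
\end{proof}

\begin{lemma}\label{lem:easy}
The minions $\cU$, $\bar\cU$, $\cQ$, $\cG$ and $\cL$ are finite-dimensional. The
members of $\cG$ are $2|\At|$-stable.
\end{lemma}

\begin{proof}
For $\cL$ there is nothing to prove. In the other cases we apply
Lemma~\ref{lem:stable} to a function $f$ which is $d$-locally in the minion, with
$d$ sufficiently large.

The members of $\cU$, $\bar\cU$ and $\cQ$ are products $v\prod_i\varphi_i(x_i)$ in
a commutative monoid, where each $\varphi_i(o)$ is the unit. Those of $\cQ$ are
$p$-stable. The others are $7$-stable, since any seven factors different from $1$
have product $\infty$. Put $v:=f(\bo)$ and choose admissible factors $\varphi_i$
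with $v\varphi_i=f_{\{i\},\bo}$, taking $\varphi_i$ trivial whenever possible. In
the case of $\cQ$, the translations with $p+1$ variables show that at most $p$
factors are nontrivial. So $h:=v\prod_i\varphi_i(x_i)$ belongs to the minion. For
$|D|\le d$ we have $f_{D,\bo}=v\prod_{i\in D}\varphi_i'(x_i)$ with
$v\varphi_i'=v\varphi_i$. Exchanging one factor at a time gives
$f_{D,\bo}=h_{D,\bo}$. Thus $f=h$.

A piece depends on at most two variables, and its value does not grow when an
argument is replaced by $o$. Hence each $g\in\cG$ is $2|\At|$-stable and satisfies
$g(x)=\bigcup_{|D|\le2}g(x|D)$. Therefore $h(x):=\bigcup_{|D|\le2}f(x|D)$ belongs
to $\cG$ and agrees with $f$ on all tuples with support of size at most $d$. Again
$f=h$.
\end{proof}

\section{Frames, keys and the dimension of $F_p$}\label{sec:main}

It remains to study $\cZ$. We separate what a member of $\cZ_0$ shows from what
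it hides.

\begin{definition}\label{def:frame}
A \emph{frame} is a triple $(w,g,q)\in\bar\cU\times\cG\times\cQ$ of $n$-ary
functions with $w(\bo)=1$ and $q(\bo)=\emptyset$. Since $u^2=u^3$ in $U$, we can
write
\[
w=\prod_{i=1}^n\overline{\kappa_0(x_i)}^{\,\alpha_i}\;\overline{x_i^U}^{\,\beta_i},
\qquad q=\bigcup_{i\in P}x_i^X,
\]
where $\alpha_i,\beta_i\in\{0,1,2\}$ and $P$ are uniquely determined. Put
$C:=\{i\mid\alpha_i=1\}$.

A \emph{key} for the frame is a pair $(c,y)$. Here $c:C\to\{0,1\}$, and
$y=(y_1,\dots,y_p)$ is a tuple of variables and constants $o$ in which exactly the
variables $x_i$ with $i\in P$ occur. Let $u_c\in\cU$ be the product obtained from
that for $w$ by omitting the bars and using $\kappa_{c(i)}$ for $i\in C$. Put
\[
f_{c,y}:=\pi(y_1,\dots,y_p,u_c,g).
\]
\end{definition}

The colours are irrelevant at positions with $\alpha_i=2$. So the members of $\cZ$
whose first three components form a given frame are exactly the functions
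$f_{c,y}$.

\begin{definition}\label{def:clean}
A frame, with a fixed representation of $g$ as a union of pieces, is
\emph{clean} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta_i\ne1$ for all $i$, and $\alpha_i\ne0$ for all $i\in P$;
\item every piece which is nonempty at some tuple $a$ with $w(a)\ne\infty$ has the
form $\varepsilon_R(x_i,x_j)$ with $i,j\in C$.
\end{enumerate}
A clean frame defines a structure $\M$ on $C$, in which $R(i,j)$ holds if
$\varepsilon_R(x_i,x_j)$ is one of the pieces. A key expands $\M$ to a structure
$\M_{c,y}$ by $H:=c^{-1}(1)$ and $Y_j:=\{i\in C\mid y_j=x_i\}$.
\end{definition}

\begin{lemma}\label{lem:clean}
Let $(c,y)$ be a key for a clean frame and let $a\in A^n$. The last component of
$f_{c,y}(a)$ differs from $\ok$ if and only if $w(a)\ne\infty$ and there are
$m_1,\dots,m_5\in C$ such that $i\in a_{m_i}^X$ for all $i\in[5]$ and
$\Theta_p(m_1,\dots,m_5)$ fails in $\M_{c,y}$.

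Consequently, this component is $\ok$ on all tuples with support in a set $D$ if
and only if $\Theta_p$ holds on $(C\cap D)^5$.
\end{lemma}

\begin{proof}
Let $w(a)\ne\infty$. A squared factor must then have the value $1$ at $a$. So by
(a), the blocks of $u_c(a)$ are the nonempty sets $a_m^X$ with $m\in C$, coloured
by $c(m)$, and a variable in $y$ can carry a role only if its index lies in $C$.
Together with (b), this excludes (F1) and (F2). It also shows that the evaluation
in (F3) is the evaluation in $\M_{c,y}$ at the elements of $C$ which carry the
roles $1,\dots,5$.

For the last assertion, realize $(m_1,\dots,m_5)\in(C\cap D)^5$ by the tuple with
entries $a_m=\{i\mid m_i=m\}\in X$.
\end{proof}

\begin{proposition}\label{prop:no}
If $W_p$ is infinite, then $F_p$ is not finitely related.
\end{proposition}

\begin{proof}
Let $\M$ be a $p$-model on $[n]$. It is the structure of the clean frame
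\[
w=\prod_{i=1}^n\overline{\kappa_0(x_i)},\qquad
g=\bigcup_{\M\models R(i,j)}\varepsilon_R(x_i,x_j),\qquad
q=\bigcup_{i=1}^p x_i^X .
\]
Consider the operation $f:=(w,g,q,\ok)$.

If $f\in F_p$, then $f=f_{c,y}$ for some key, and $\Theta_p$ holds throughout
$\M_{c,y}$ by Lemma~\ref{lem:clean}. Now \eqref{eq:Y} gives $Y_p=\{p\}$. Since
$M(p)$ holds, \eqref{eq:H} propagates $H$ from $1$ to $n$, where it is forbidden.
Thus $f\notin F_p$.

Let $s\ne t$ in $[n]$, and take the key with $y_j=x_j$ and $H=\{1,\dots,s-1\}$.
Then $\Theta_p$ holds on all $5$-tuples which avoid $s$. If $a_s=a_t$, then either
$a_s^X=\emptyset$ or $w(a)=\infty$. In both cases $f(a)=f_{c,y}(a)$ by
Lemma~\ref{lem:clean}. Hence all minors of $f$ of arity less than $n$ belong to
$F_p$. By Lemma~\ref{lem:psi}, $n$ can be arbitrarily large, and
Lemma~\ref{lem:minors} applies.
\end{proof}

\begin{proposition}\label{prop:yes}
If $W_p$ is finite, then $\cZ$ is finite-dimensional.
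\end{proposition}

\begin{proof}
Let $n_0\ge p$ bound the sizes of the $p$-models, and put $\ell:=p+6+2|\At|$.
Choose $d$ large enough for Lemma~\ref{lem:easy} and such that
\[
d\ge p+n_0+\ell+2^\ell(p+1)^p\ell .
\]
Let $f=(w,g,q,e):A^n\to Z$ be $d$-locally in $\cZ$. By Lemma~\ref{lem:easy} we
have $w\in\bar\cU$, $g\in\cG$ and $q\in\cQ$. Also, $e(a)=\ok$ whenever
$w(a)=\infty$. If $(w(\bo),q(\bo))\ne(1,\emptyset)$, it follows that
$f\in\cZ_1$.

So we may assume that $(w,g,q)$ is a frame, and we look for a key with
$f=f_{c,y}$. Applying the hypothesis to $f_{D,\bo}$, and extending the colouring
arbitrarily outside $D$, we obtain:
\begin{itemize}
\item[(L)] \emph{If $P\subseteq D$ and $|D|\le d$, then some $f_{c,y}$ agrees with
$f$ on all tuples with support in $D$.}
\end{itemize}

\underline{Claim:} If $f_{c,y}\ne f$, then they differ at a tuple whose support
has at most $\ell$ elements.

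Let them differ at $a$. Then $w(a)\ne\infty$, so at most six positions contribute
a factor different from $1$ to $w(a)$. Let $W$ consist of these positions, the set
$P$, and a witness set for $g$ at $a$. Thus $|W|\le\ell$.

Let $b=a|D$ with $D\supseteq W$, and let $i\in D\setminus W$. At $\bo$, the first
and third components of the translation $f_{W\cup\{i\},b}$ are $1$ and
$\emptyset$. So this translation is a member $\pi(y',u',g')$ of $\cZ_0$. Replacing
$b_i$ by $o$ does not change the value of $y'$, since $i\notin P$. It does not
change that of $g'$, since $W$ contains a witness set. Nor does it change that of
$u'$: position $i$ contributes $1$ to $w(b)$, and only $1\in U$ maps to
$1\in\bar U$. Hence $f(b)$ is unchanged. By induction, $f(a)=f(a|W)$. The same
argument applies to $f_{c,y}$, and the claim follows.

\medskip
Case 1: \emph{$e(a)\ne\ok$ for some $a$.}

By the preceding argument we may assume $|\supp a|\le\ell$. Delete the role $0$
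from all entries of $a$ which lie in $X$ or in $U\setminus\{\infty\}$, discarding
blocks which become empty. For any key, this preserves faultiness. By (L), the new
tuple still has $e\ne\ok$. We may thus assume that the role $0$ does not occur in
$w(a)$.

For $z\in C\setminus\supp a$, let $a^z$ be obtained from $a$ by putting
$\{0\}\in X$ in position $z$. This adds to $u_c(a)$ the block $\{0\}$ with colour
$c(z)$, and it does not affect (F1)--(F3). Therefore
\begin{equation}\label{eq:probe}
f_{c,y}(a)=f(a)\ \Longrightarrow\
\text{the last component of }f_{c,y}(a^z)\text{ is }c(z).\tag{$*$}
\end{equation}
Put $c^*(z):=e(a^z)$. By (L) and \eqref{eq:probe}, $c^*(z)\in\{0,1\}$. Call a key
a \emph{candidate} if its colouring equals $c^*$ on $C\setminus\supp a$. There are
at most $2^\ell(p+1)^p$ candidates.

Suppose that none of them gives $f$. For each candidate choose, by the claim, a
tuple with support of size at most $\ell$ at which it fails. Let $D$ be the union
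of these supports with $P$ and $\supp a$. Then $|D|\le d$, and (L) yields a key
$(c,y)$ which is correct on all tuples with support in $D$. By \eqref{eq:probe},
$c=c^*$ on $(C\cap D)\setminus\supp a$. Redefining $c$ to be $c^*$ outside $D$, we
get a candidate which is correct on all the chosen tuples. This is a contradiction.

\medskip
Case 2: \emph{$e$ is constant with value $\ok$.}

We first show that the frame is clean, for any representation of $g$. By (L), no
tuple with support of size at most $2$ can produce a faulty triple for every key.

If $\beta_i=1$, giving $x_i$ the block $\{1\}$ with colour $\star$ produces (F1).
Here and below all other variables have the value $o$. If $i\in P$ and
$\alpha_i=0$, then $x_i=\{1\}\in X$ produces (F2). This proves
\ref{def:clean}(a).

A nonempty constant piece produces (F2) at $\bo$, and a piece $x_i^G$ produces it
at $x_i=\At$. Now let $\varepsilon_R(\xi,\eta)$ be nonempty at a tuple where
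$w\ne\infty$. Then each of $\xi,\eta$ is a constant containing a nonzero role or a
variable $x_m$ with $\alpha_m\le1$. Suppose that one of them, say $\xi$, is a
constant or a variable $x_m$ with $\alpha_m=0$. If $\xi$ is a variable, give it
the value $\{1\}$. Let $i$ be a nonzero role of $\xi$. If $\eta$ is a variable
different from $\xi$, give it a value $\{j\}$ with $j\in[5]\setminus\{i\}$. At the
resulting tuple we have $w\ne\infty$, and the role $i$ occurs in $g$ but not in
$w$. This is (F2), and \ref{def:clean}(b) follows.

Let $\M$ be the structure of the frame. By Lemma~\ref{lem:clean}, we need a key for
which $\Theta_p$ holds on $C^5$, and (L) provides a key for every subset of $C$
with at most $d-p$ elements. In particular, $\M\models\forall v\,\psi$.
Furthermore, some $y$ satisfies \eqref{eq:Y} on all of $C$. Otherwise we could
choose a violation, involving at most two elements, for each of the at most
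$(p+1)^p$ tuples $y$, and no key would exist for the union of these violations.
Fix such a $y$.

If $\M$ is not complete, let $H$ be the set of elements reachable by an $E$-path
from an element satisfying $S$. Then \eqref{eq:H} holds.

If $\M$ is complete and $|C|\le n_0$, then (L) itself provides a key for $C$.

Finally, let $\M$ be complete and $|C|>n_0$. Then $\M$ is not a $p$-model, so its
$p$-th element does not satisfy $M$. By \eqref{eq:Y}, this element lies in $Y_p$.
Hence \eqref{eq:H} holds if $H$ consists of the first $p$ elements.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a finite set with at least $N$ elements. For a clone on $A$, given by
finitely many generators which include the constants, each of the following
properties is $\Sigma^0_2$-complete:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the clone has finite $\GQuord$-dimension;
\item the clone is finitely related.
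\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_p$ be finite. We apply Lemma~\ref{lem:union} to the sets $U$, $G$, $L$ and
the set of all values of members of $\cZ$. The minion $\cZ$ contains the constants
from the latter set, since it is closed under translations. By \ref{lem:list},
\ref{lem:easy} and \ref{prop:yes}, the clone $F_p$ has finite dimension, and so it
is finitely related.

If $W_p$ is infinite, then $F_p$ has neither property by
Proposition~\ref{prop:no}. Remark~\ref{rem:upper} completes the proof.
\end{proof}

\begin{corollary}
Let $|A|\ge N$. There is no function, computable with an oracle for the halting
problem, which bounds the $\GQuord$-dimension of every finitely generated
finite-dimensional clone on $A$ in terms of its generators.
\end{corollary}

\begin{proof}
For given $d$, having dimension at most $d$ is a $\Pi^0_1$ property. Such a bound
would therefore make \ref{thm:main}(i) decidable with the oracle.
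\end{proof}

\section{The case of idempotent clones}\label{sec:idem}

An arbitrary clone can be simulated by an idempotent one at the cost of one new
element. A variable which takes the new value switches the original operations on.

\begin{definition}
Let $F_0\subseteq F$ be clones on $B$, where $F_0$ is idempotent. Put
$B':=B\cup\{\bot\}$ with $\bot\notin B$. For an $n$-ary operation $f$ on $B'$ and
$V\subseteq[n]$, let $f^V:B^V\to B'$ be obtained by restricting the variables in
$V$ to $B$ and fixing the others at $\bot$. Let $F'$ be the set of all $f$ such
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f^\emptyset=\bot$ and $f^{[n]}\in F_0$;
\item for each other $V$, the function $f^V$ is constant with value $\bot$ or
belongs to $F$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:idem}
The set $F'$ is an idempotent clone. From finite generating sets of $F$ and $F_0$
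one can compute a finite generating set of $F'$. If $F_0$ is finitely related, then
$F'$ is finitely related if and only if $F$ is.
\end{proposition}

\begin{proof}
The projections belong to $F'$, and (i) gives idempotence. Let
$f,g_1,\dots,g_m\in F'$ and $W:=\{j\mid g_j^V\ne\bot\}$. Then
$f(g_1,\dots,g_m)^V=f^W((g_j^V)_{j\in W})$. Moreover, $W=\emptyset$ if
$V=\emptyset$, and $W=[m]$ if $V=[n]$. So $F'$ is a clone.

For an $m$-ary operation $h$ on $B$, let $\tilde h$ extend $h$ by the value
$\bot$. Define
\[
\hat h(z,x):=\begin{cases}h(x)&\text{if }z=\bot,\ x\in B^m,\\
z&\text{otherwise,}\end{cases}
\qquad
\delta(z,x,y):=\begin{cases}x&\text{if }z=\bot,\\ y&\text{otherwise.}\end{cases}
\]
Then $\delta\in F'$, and $\tilde h\in F'$ for $h\in F_0$. Further, $\hat h\in F'$
if and only if $h\in F$.

We claim that $F'$ is generated by $\delta$, the $\hat h$ for the generators of
$F$, and the $\tilde h$ for the generators of $F_0$. Let $f\in F'$. For each $V$
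there is a term $t_V$ in these operations with $t_V^V=f^V$. If $f^V=\bot$, take a
variable outside $V$. If $V=[n]$, take a term in the $\tilde h$. In the remaining
case choose a variable $z$ outside $V$, and replace each generator $h$ in a term
for $f^V$ by $\hat h(z,\cdot)$. A decision tree built from $\delta$, which tests
each variable for the value $\bot$, selects the appropriate $t_V$ and computes $f$.

Suppose that $r\ge|B|^2$ satisfies Lemma~\ref{lem:minors} for both $F$ and $F_0$,
and let all $(r+1)$-ary minors of $f$ belong to $F'$. Then (i) holds for $f$. For
$\emptyset\ne V\ne[n]$, identifying all variables outside $V$ shows that each
$r$-ary minor of $f^V$ is constant with value $\bot$ or belongs to $F$. Any two
values of $f^V$ are values of a single such minor. Hence $f^V$ is constant with
value $\bot$, or all its $r$-ary minors belong to $F$, in which case $f^V\in F$.
Thus $f\in F'$.

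Conversely, suppose that $h\notin F$ has all its $r$-ary minors in $F$. Then
$\hat h\notin F'$. An $r$-ary minor of $\hat h$ which identifies $z$ with another
variable is a projection. Any other $r$-ary minor is, up to fictitious variables,
of the form $\hat g$ for a minor $g\in F$ of $h$. So all of them belong to $F'$. By
Lemma~\ref{lem:minors}, if $F$ is not finitely related, then neither is $F'$.
\end{proof}

\begin{theorem}\label{thm:idem}
On every finite set with more than $N$ elements, it is $\Sigma^0_2$-complete to
decide whether finitely many given idempotent operations generate a finitely
related clone.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:idem} to the clones of Theorem~\ref{thm:main}. For
$F_0$ take the clone of projections, which is finitely related.
\end{proof}

The reduction also gives undecidability for idempotent Taylor algebras.

\begin{corollary}\label{cor:sl}
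Finite relatedness is undecidable for finite idempotent algebras which have a
semilattice operation.
\end{corollary}

\begin{proof}
The algebra which Moore \cite{Moore} associates with a Minsky machine is finitely
related if and only if the machine halts, and one of its basic operations is a
semilattice operation $\wedge$. Let $F$ be its clone and let $F_0$ be generated by
$\wedge$. Finite commutative semigroups are finitely related \cite{DJPS}, so
Proposition~\ref{prop:idem} applies. The operation $\tilde\wedge\in F'$ is again a
semilattice operation.
\end{proof}

\section{Descending chains on a three element domain}\label{sec:chains}

Moorhead and P\"oschel ask whether $F=\Pol\GQuord F$ forces a clone $F$ on a
finite set to have finite dimension \cite[Section~10(I)]{MP}. On two elements
every clone with constants has dimension at most $2$ \cite[Example~8.2]{MP}. On
three elements there are continuum many clones with constants \cite{ADH}. We show
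that such a family can be chosen so that all its members are determined by
generalized quasiorders.

\begin{definition}
Let $h$ be a monotone Boolean function whose minimal true sets have at most two
elements. Let $\Gamma(h)$ be the graph whose vertices are the variables occurring
in two-element minimal true sets. Two distinct vertices are adjacent if they do
\emph{not} form such a set.

For $J\subseteq\{5,6,\dots\}$, let $\cK_J$ consist of those $h$ for which
$\Gamma(h)$ has maximal degree at most $2$ and no cycle with length in
$J\cup\{3\}$. Let $K_J$ consist of the projections and constants on $\{0,1,2\}$
and the operations $h(\chi(x_1),\dots,\chi(x_n))$ with $h\in\cK_J$, where
$\chi(2)=1$ and $\chi(0)=\chi(1)=0$.
\end{definition}

\begin{theorem}
The sets $K_J$ are pairwise distinct clones, and $K_J=\Pol\GQuord K_J$. The clone
$K_J$ has finite dimension if and only if $J$ is finite. In particular, there is an
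infinite descending chain of finite-dimensional clones on three elements.
\end{theorem}

\begin{proof}
Let $h\in\cK_J$. Fixing a variable only deletes vertices of $\Gamma(h)$. Up to
renaming, the same is true when two variables are identified, unless they are
adjacent vertices. In that case they have no common neighbour, so they are replaced
by one isolated vertex. Hence $\cK_J$ is a minion. Substituting an operation with
values in $\{0,1\}$ into $\chi$ gives the constant $0$. So $K_J$ is a clone.

Let $J$ be finite, $m:=\max(J\cup\{4\})$, and let $h$ be $2m$-locally in $\cK_J$.
Then $h$ is monotone. It has no minimal true set with three or more elements,
since $x\wedge y\wedge z$ would then be a translation. A forbidden configuration in
$\Gamma(h)$ has at most $m$ vertices. Add to each of them a partner from a minimal
true set, and fix all other variables at $0$. The resulting translation has at most
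$2m$ variables and still contains the configuration, which is impossible. Thus
$\cK_J$ is finite-dimensional. Unary translations detect whether an operation
factors through $\chi$, so Lemma~\ref{lem:union} with $Y_1=\{0,1\}$ shows that
$K_J$ has finite dimension.

For arbitrary $J$, the clone $K_J$ is the intersection of the $K_{J'}$ with
$J'\subseteq J$ finite. Each of these is the polymorphism clone of a generalized
quasiorder. Hence $K_J=\Pol\GQuord K_J$.

Finally, for $m\ge5$ let $h_m$ be the disjunction of all $x_i\wedge x_j$, where $i$
and $j$ are distinct nonadjacent vertices of an $m$-cycle. Then $\Gamma(h_m)$ is
this cycle, so $h_m\in\cK_J$ if and only if $m\notin J$. Thus the clones are
distinct. Every translation of $h_m$ with fewer than $m$ variables belongs to all
$\cK_J$. So $K_J$ has infinite dimension if $J$ is infinite.
\end{proof}

\section{Concluding remarks, questions and problems}\label{sec:end}

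(I) \emph{Small base sets.} The number $N$ depends on a universal Turing machine
and is very large. On two elements, finite relatedness and finite dimension are
decidable by Post's classification. What are the least sizes for which these
properties are undecidable for finitely generated clones? Our construction gives no
information about three elements.

(II) \emph{Between modularity and semilattices.} Finite relatedness is decidable in
congruence modular varieties. By Corollary~\ref{cor:sl}, it is undecidable under
every Mal'cev condition which semilattices satisfy, even for idempotent algebras.
Is it decidable for finite algebras whose variety omits the types $\mathbf 1$ and
$\mathbf 5$?

(III) \emph{Taylor algebras.} Corollary~\ref{cor:sl} gives only a reduction from the
halting problem. Is finite relatedness still $\Sigma^0_2$-complete for algebras with
a Taylor term? Is it decidable from the operations of such an algebra whether its
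polynomial clone has finite $\GQuord$-dimension?

\end{document}
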